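\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\Mo}{\mathcal M}
\newcommand{\tp}{\tilde p}
\newcommand{\ts}{\tilde s}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\iT}{\int_{t_0}^T}

\begin{document}
\title{\bf Strong contact and rarefaction waves under large perturbations for the compressible Navier--Stokes--Maxwell equations: the exact range of the dielectric constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the superposition of a viscous contact wave and two rarefaction waves for the one-dimensional heat-conducting Navier--Stokes--Maxwell equations. Yao and Zhu proved its stability for weak waves, small perturbations and a restricted dielectric constant $\varepsilon$, and asked whether the last restriction can be removed. We show that the exact condition is $\varepsilon\max\{u_-^2,u_+^2\}<1$, where $u_\pm$ are the far-field velocities. Under this condition, waves of any strength are asymptotically stable under $H^1$ perturbations of any prescribed size, provided the profile is initially wide enough. For sufficiently weak waves no widening is needed. If the condition fails, even with equality, the data whose solutions converge to the wave form a meagre set.
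\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{The problem}

A conducting gas in an electromagnetic field is pushed by the Lorentz force and heated by the current, and its motion acts back on the field through Ohm's law. For a quasi-neutral polytropic gas with planar symmetry, with conductivity and permeability equal to one, this gives the Navier--Stokes--Maxwell equations (see \cite{FH,YZ})
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_y=0,\qquad \rho(u_t+uu_y)+p_y=\mu u_{yy}-Jb,\\
&c_v\rho(\theta_t+u\theta_y)+pu_y=\kappa\theta_{yy}+\mu u_y^2+J^2,\\
&\varepsilon E_t-b_y+J=0,\qquad b_t-E_y=0,\qquad J=E+ub .
\end{aligned}\right.
\end{equation}
Here $\rho,u,\theta$ are the density, velocity and temperature, $E$ and $b$ are the electric and magnetic fields, and $p=R\rho\theta$. The constants $R,\mu,\kappa$ and the dielectric constant $\varepsilon$ are positive, $\gamma>1$, $c_v=R/(\gamma-1)$ and $c_p=\gamma c_v$. Put $v=1/\rho$ and introduce the mass coordinate $x$ by $y_x=v$, $y_t=u$. Then $W=(v,u,\theta,E,b)$ satisfies
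\begin{equation}\label{sys}
\left\{\begin{aligned}
&v_t=u_x,\\
&u_t+p_x=\mu(u_x/v)_x-vJb,\\
&c_v\theta_t+pu_x=\kappa(\theta_x/v)_x+\mu u_x^2/v+vJ^2,\\
&\varepsilon(vE)_t=(b+\varepsilon uE)_x-vJ,\\
&(vb)_t=J_x .
\end{aligned}\right.
\end{equation}
We prescribe
\begin{equation}\label{data}
W(x,t_0)=W_0(x)=(v_0,u_0,\theta_0,E_0,b_0)(x),\qquad
W_0(\pm\infty)=W_\pm=(v_\pm,u_\pm,\theta_\pm,0,0).
\end{equation}

We first recall earlier work. Fan and Hu \cite{FH} studied global solutions of \eqref{euler} on a bounded interval. Luo, Yao and Zhu \cite{LYZ} treated rarefaction waves for the isentropic model, and Yao and Zhu \cite{YZout} treated the outflow problem. The closest result is that of Yao and Zhu \cite{YZ}. They proved that a weak viscous contact wave combined with weak rarefaction waves is stable under perturbations that are small in $H^2$ for the gas and in $H^1$ for the field. They assumed
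\[
\varepsilon\max\{u_\pm^2\}<\frac{\min\{v_\pm\}}{80\max\{v_\pm\}},
\]
together with a second bound on $\varepsilon$ involving the sound speed. For a single contact wave they needed only the first bound, with $64$ in place of $80$. Their Remark 1 asks whether the restriction on $\varepsilon$ can be removed.

For $E=b=0$, \eqref{sys} is the Navier--Stokes system. Huang, Li and Matsumura \cite{HLM} proved the stability of the weak composite wave for that system. The large-data theory near a constant state is due to Kazhikhov and Shelukhin \cite{KS}, Jiang \cite{Jiang}, and Li and Liang \cite{LL}. Building on it, Huang and Wang \cite{HW} allowed large $H^1$ perturbations of composite waves whose strength is small in terms of the perturbation. The refinements \cite{PSW,WZ,LiLiu} also concern weak waves. Strong rarefaction waves with wide initial profiles were treated by Nishihara, Yang and Zhao \cite{NYZ}.

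In this paper we find the exact range of $\varepsilon$, and in that range we allow both strong waves and large perturbations. There are four points in the proof.

First, the Maxwell part of \eqref{euler} is a relaxation system of Jin--Xin type \cite{JX}, whose subcharacteristic condition \cite{Liu} is $\varepsilon u^2<1$. We use the field energy and the conservation law $\eqref{sys}_5$ from \cite{YZ}. We need the subcharacteristic condition only for the profile; the solution itself may violate it.

Second, the heat kernel estimate of \cite{HLM} closes only for a weak contact wave. We instead show that sound waves leave the contact zone. The entropy and $vb$, averaged at an intermediate scale, then obey scalar diffusion equations. We estimate these with a positive supersolution as weight, in the spirit of the general relative entropy method \cite{MMP}.

Third, for large data the representation formula for $v$ from \cite{KS,Jiang} contains the impulse of the Lorentz force, which the entropy inequality does not directly control. We bound it by testing the total energy equation with a function built from the solution.

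Finally, for $\varepsilon u^2\ge1$ we amplify a narrow electromagnetic pulse. In the borderline case the amplification is supplied by a long sound wave of small energy.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $L^2(\mathbb R)$ and $L^q(\mathbb R)$. An integral without a domain is over $\mathbb R$, with respect to $x$ unless $dy$ is shown. Positive constants $c,C$ may change from line to line.

\subsection{Smooth approximate profiles and main results}

We assume that the Riemann problem for the Euler equations with data $(v_\pm,u_\pm,\theta_\pm)$ is solved, without vacuum, by a 1-rarefaction, a contact discontinuity and a 3-rarefaction. Any of them may be absent. The middle states are $(v^m_\pm,u^m,\theta^m_\pm)$, with common pressure $p^m$, and $u_-\le u^m\le u_+$.

We use the profile of \cite{HLM,YZ}, writing $t\ge1$ for their $1+t$. Let $\lambda_\pm(v)=\pm(\gamma R\theta_\pm v_\pm^{\gamma-1}v^{-\gamma-1})^{1/2}$. Let $w_\pm$ solve $w_t+ww_x=0$ with
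\[
w(x,0)=\tfrac12(w_r+w_l)+\tfrac12(w_r-w_l)\tanh x,
\]
where $w_l\le w_r$ are the speeds at the edges of the corresponding fan. Set
\[
\lambda_\pm(V^r_\pm)=w_\pm,\qquad U^r_\pm=u_\pm-\int_{v_\pm}^{V^r_\pm}\lambda_\pm(v)\,dv,\qquad
\Theta^r_\pm=\theta_\pm(v_\pm/V^r_\pm)^{\gamma-1}.
\]
For any $\theta^m_\pm>0$ the problem
\begin{equation}\label{contact}
\Theta^c_t=a_0(\ln\Theta^c)_{xx},\qquad \Theta^c(\pm\infty,t)=\theta^m_\pm,\qquad a_0=\frac{\kappa p^m}{Rc_p},
\end{equation}
has a unique solution depending only on $\xi=x/\sqrt t$, and it is monotone \cite{DP}. Put $V^c=R\Theta^c/p^m$ and $U^c=u^m+\kappa c_p^{-1}(\ln\Theta^c)_x$. The composite wave is $\bar W=(V,U,\Theta,0,0)$, where
\[
(V,U,\Theta)=(V^c,U^c,\Theta^c)+\sum_\pm\,(V^r_\pm-v^m_\pm,\ U^r_\pm-u^m,\ \Theta^r_\pm-\theta^m_\pm).
\]
The perturbation is $z=(\phi,\psi,\zeta,E,b)=W-\bar W$, and $z_0=W_0-\bar W(\cdot,t_0)$. Since \eqref{sys} is autonomous, $t_0$ only fixes the initial width of the profile. By a solution on $[t_0,T]$ we mean one with
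\[
z\in C([t_0,T];H^1),\qquad (\psi_{xx},\zeta_{xx})\in L^2(t_0,T;L^2),\qquad \inf v>0,\quad\inf\theta>0 .
\]

\begin{theorem}[Stability]\label{thm1}
Let the three waves have arbitrary strengths, and assume
\begin{equation}\label{sub}
\varepsilon\max\{u_-^2,u_+^2\}<1 .
\end{equation}
For every $M\ge1$ there are $t_*$ and $C$, depending only on $M$, $W_\pm$ and the coefficients of \eqref{sys}, with the following property. If $t_0\ge t_*$ and
\begin{equation}\label{size}
\|z_0\|_{H^1}\le M,\qquad v_0\ge M^{-1},\qquad \theta_0\ge M^{-1},
\end{equation}
then \eqref{sys}, \eqref{data} has a unique global solution. It satisfies $C^{-1}\le v,\theta\le C$,
\begin{equation}\label{bound}
\sup_{t\ge t_0}\|z\|_{H^1}^2+\int_{t_0}^\infty\|(z_x,J,\psi_{xx},\zeta_{xx})\|^2dt\le C\big(\|z_0\|_{H^1}^2+t_0^{-1/9}\big),
\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\ \sup_{x\in\mathbb R}|W(x,t)-\bar W(x,t)|=0 .
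\end{equation}
\end{theorem}

For weak waves one can keep $t_0=1$, which is the setting of \cite{YZ}. Let $\delta=|\theta^m_+-\theta^m_-|+\sum_\pm|v^m_\pm-v_\pm|$.

\begin{corollary}[Weak waves]\label{cor}
Fix $W_-$ with $\varepsilon u_-^2<1$. For every $M\ge1$ there is $\delta_0>0$ such that, for $\delta\le\delta_0$, $t_0=1$ and data satisfying \eqref{size}, the conclusions of Theorem \ref{thm1} hold with $\delta^{1/18}$ in place of $t_0^{-1/9}$. In particular, a constant state with $\varepsilon u_-^2<1$ attracts all $H^1$ perturbations with $\inf v_0>0$ and $\inf\theta_0>0$.
\end{corollary}

Our second main result shows that \eqref{sub} cannot be weakened.

\begin{theorem}[Instability]\label{thm2}
Let the three waves have arbitrary strengths, let $t_0\ge1$, and assume $\varepsilon\max\{u_-^2,u_+^2\}\ge1$. Let $\mathcal O$ be the open set of $z_0\in(H^1)^5$ with $\inf v_0>0$ and $\inf\theta_0>0$. The set of $z_0\in\mathcal O$ that give a global solution with
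\begin{equation}\label{bdd}
\sup_{x,t}\big(|W|+v^{-1}+\theta^{-1}\big)<\infty
\end{equation}
is meagre. Hence so is the set of $z_0$ that give a global solution satisfying \eqref{conv}. The same holds in $(H^2)^3\times(H^1)^2$.
\end{theorem}

\begin{remark}
By Baire's theorem, if \eqref{sub} fails then the conclusions of \cite{YZ} fail for some arbitrarily small perturbations in the norm used there. Thus the restriction on $\varepsilon$ cannot be removed. Its exact form is that the gas at infinity moves more slowly than light, whose speed is $\varepsilon^{-1/2}$.
\end{remark}

\begin{remark}
The width in Theorem \ref{thm1} depends on $M$, and so does $\delta_0$, as in \cite{HW}. We do not prove that every $H^1$ perturbation of a fixed nonconstant profile decays. Theorem \ref{thm1} does show that a solution satisfies \eqref{conv} as soon as it obeys the bounds \eqref{size}, with some fixed $M$, along one sequence of times tending to infinity.
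\end{remark}

Section \ref{sec2} collects properties of the profile and constructs the weight. Theorem \ref{thm1} and Corollary \ref{cor} are proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

For a small $\alpha>0$ put
\[
\omega=t^{-1/2}e^{-\alpha x^2/t},\qquad V^r=V^r_-+V^r_+,\qquad \varrho=V^r_t=(U^r_-+U^r_+)_x,\qquad P=R\Theta/V .
\]

\begin{lemma}\label{profile}
If $\alpha$ is small, the following hold for all large $t$.
\begin{itemize}
\item[(i)] $C^{-1}\le V,\Theta\le C$, \ $u_--Ct^{-1/2}\le U\le u_++Ct^{-1/2}$, \ $V_t=U_x$, and $\|\bar W_x\|_1\le C$.
\item[(ii)] $|V^c_x|\le C\omega$, \ $|V^c_t|+|V^c_{xx}|+|U_x-\varrho|\le C\omega^2$, \ $|\bar W_t|\le C(\omega^2+\varrho)$, \ $\varrho\ge0$, and
\[
\varrho+|(V-V^c)_x|+|(\Theta-\Theta^c)_x|+|P_x|+|\bar W_{xx}|\le C/t .
\]
\item[(iii)] $\omega\,|(V-V^c,U-U^c,\Theta-\Theta^c)|\le Ce^{-c(|x|+t)}$.
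\item[(iv)] The functions $U_{xx}$ and
\[
F=U_t+P_x,\qquad G=c_v\Theta_t+PU_x-\kappa(\Theta_x/V)_x,\qquad G_1=\kappa(\Theta_x/V)_x-c_p\Theta^c_t
\]
are bounded by $C/t$ in $L^1\cap L^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
As a function of $\xi$, $Y=(\ln\Theta^c)'$ solves $Y'=-\xi\Theta^cY/(2a_0)$. So all $\xi$-derivatives of $\Theta^c$ have Gaussian decay, whatever the strength. The method of characteristics gives $0\le w_x\le1/t$ and $\|w_{xx}\|_1+\|w_{xx}\|_\infty\le C/t$ for $w=w_\pm$ (see \cite{MN}). The first derivatives of each rarefaction wave are bounded by $C\partial_xU^r_\pm$.

Let $c_0=\frac12\min|\lambda_\pm(v^m_\pm)|$. In each of the regions $x<-c_0t$, $|x|\le c_0t$ and $x>c_0t$, two of the three waves differ from the adjacent middle state by $O(e^{-c(|x|+t)})$, and their first derivatives obey the same bound. This gives (i)--(iii). With $P^r_\pm=R\Theta^r_\pm/V^r_\pm$, part (iv) follows from
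\begin{gather*}
F=U^c_t+(P-P^r_--P^r_+)_x,\qquad G_1=\kappa(\Theta_x/V-\Theta^c_x/V^c)_x,\\
G+G_1=(P-p^m)U^c_x+\textstyle\sum_\pm(P-P^r_\pm)\partial_xU^r_\pm .\qedhere
\end{gather*}
\end{proof}

In particular $|\bar W_x|\le C(\omega+t^{-1})$ and $\|U_x\|_\infty+\|U_x\|^2\le C/t$.

\begin{lemma}\label{weight}
Assume \eqref{sub}, and let $A^c$ be $\kappa/c_p$ or $(1-\varepsilon(u^m)^2)/V^c$. If $\alpha$ is small, there is a function $\Gamma^c$ of $\xi$ such that
\[
C^{-1}\le\Gamma^c\le C,\qquad |\partial_\xi\Gamma^c|\le Ce^{-2\alpha\xi^2},\qquad (V^c\Gamma^c)_t-(A^c\Gamma^c_x)_x=\omega^2 .
\]
\end{lemma}

\begin{proof}
For $i=0,1$ let $\Gamma_i$ solve
\[
(A^c\Gamma_i')'+\tfrac\xi2(V^c\Gamma_i)'=-i\,e^{-2\alpha\xi^2},\qquad \Gamma_i(0)=1,\quad\Gamma_i'(0)=0 .
\]
We consider $\xi\ge0$; the other side is symmetric. Take $\alpha$ so small that $V^c/(4A^c)\ge3\alpha$ and $|\xi(V^c)'|\le Ce^{-2\alpha\xi^2}$. Solving the first order equation for $A^c\Gamma_i'$ gives
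\[
|\Gamma_i'(\xi)|\le C\int_0^\xi e^{-3\alpha(\xi^2-s^2)-2\alpha s^2}(1+|\Gamma_i(s)|)\,ds\le Ce^{-2\alpha\xi^2}\Big(1+\sup_{[0,\xi]}|\Gamma_i|\Big).
\]
By Gronwall's inequality $\Gamma_i$ is bounded and $|\Gamma_i'|\le Ce^{-2\alpha\xi^2}$.

The function $j=A^c\Gamma_0'+\frac\xi2V^c\Gamma_0$ satisfies $j(0)=0$ and $j'=\frac12V^c\Gamma_0$. At a first zero of $\Gamma_0$ we would have $A^c\Gamma_0'=j>0$, which is impossible. So $\Gamma_0>0$ and $j$ increases. If $\Gamma_0(\infty)=0$, the bound on $\Gamma_0'$ would force $j\to0$. Hence $\inf\Gamma_0>0$, and we take $\Gamma^c=\Gamma_1+k\Gamma_0$ with $k$ large.
\end{proof}

We fix $\alpha$ from now on.

Local existence follows from the usual iteration, with a lifespan depending only on $\|z_0\|_{H^1}$, $\inf v_0$ and $\inf\theta_0$. Regularity $H^1$ suffices for the following reason. Given $(v,u)$ with $v_t=u_x$, one solves the Maxwell equations in the variable $y$, where their principal part has constant coefficients. The gas equations then have sources in $L^2$, and differences are estimated in $(H^1)^3\times(L^2)^2$. The same difference estimate gives uniqueness when $C([t_0,T];H^1)$ is replaced by $L^\infty(t_0,T;H^1)$.

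\section{Proof of Theorem \ref{thm1} (Stability)}\label{sec3}

Put $\tp=p-P$, $q=\theta_x/v-\Theta_x/V$ and $F_1=\mu(U_x/v)_x-F$. Then $\phi_t=\psi_x$ and
\begin{align}
\psi_t+\tp_x&=\mu(\psi_x/v)_x-vJb+F_1,\label{psi}\\
c_v\zeta_t+p\psi_x+\tp\,U_x&=\kappa q_x+\mu u_x^2/v+vJ^2-G .\label{zeta}
\end{align}
Define
\[
\D(t)=\|z_x\|^2+\|J\|^2+\|\omega z\|^2+t^{-2},\qquad e_0=\|z_0\|_{H^1}^2+t_0^{-1/9}\le M^2+1 .
\]

\begin{proposition}[A priori estimates]\label{prop}
Assume \eqref{sub} and \eqref{size}. There is $C_0$, depending only on $M$, $W_\pm$ and the coefficients, such that for every $K\ge1$ the following holds if $t_0\ge t_*(M,K)$. If a solution on $[t_0,T]$ satisfies
\begin{equation}\label{boot}
K^{-1}\le v,\theta\le K,\qquad \sup_{[t_0,T]}\|z\|_{H^1}^2+\iT\D\,dt\le K,
\end{equation}
then
\[
C_0^{-1}\le v,\theta\le C_0,\qquad \sup_{[t_0,T]}\|z\|_{H^1}^2+\iT\big(\D+\|(\psi_{xx},\zeta_{xx})\|^2\big)dt\le C_0e_0 .
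\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
Choose $K>C_0(M^2+1)$ so large that \eqref{boot} holds strictly at $T=t_0$. Continuation gives the global solution and \eqref{bound}. By the equations, $\int_t^{t+1}\|z_t\|^2$ is bounded. So $z$ is uniformly continuous in time with values in $L^2$, and by interpolation with values in $L^\infty$. Since $\|z\|_\infty^4\le C\|z_x\|^2$ is integrable, \eqref{conv} follows.

For fixed $W_-$ and small $\delta$, the constants of Section \ref{sec2} are uniform, because $\Gamma_0=1+O(\delta)$. Hence so are $t_*$ and $C$. Also $\|\bar W_t\|_{H^1}\le C\delta$ for $t\ge1$. Let $\tau=\delta^{-1/2}$. Then $\bar W(t+\tau-1)-\bar W(t)$ is $O(\delta^{1/2})$ in $H^1$ and tends to zero in $L^\infty$ as $t\to\infty$. Apply the theorem to the same $W_0$, with initial time $\tau$ and size $M+1$, and translate back in time. If $\delta=0$, let $\tau\to\infty$.
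\end{proof}

In the rest of this section we assume \eqref{sub}, \eqref{size} and \eqref{boot}. Constants $c,C$ may depend on $M$ but not on $K$, while $C_K$ may depend on $K$. None depends on $t_0$ or $T$. We take $t_0$ large in terms of $K$. In particular $1-\varepsilon U^2\ge c$, and each term $C_Kt_0^{-1/8}$ below is at most $e_0$.

Call a function $r(t)$ \emph{negligible} if $\iT|r|\,dt\le C_Kt_0^{-1/4}$. By H\"older's inequality,
\begin{equation}\label{negl}
C_Kt^{-a}\D^d\ \text{ is negligible if }0\le d\le1\text{ and }a+d\ge\tfrac54 .
\end{equation}
Lemma \ref{profile} and the Sobolev inequality give
\[
\|z\|_\infty\le C_K\min\{1,\D^{1/4}\},\quad \|q\|\le C_K\D^{1/2},\quad \|F_1\|\le \frac{C_K}t,\quad \|F_1\|_1\le C_K(t^{-1}+t^{-1/2}\D^{1/2}).
\]
If $f$ is a smooth function of $(W,\bar W,V^c)$ that vanishes at $z=0$, then $\|f_x\|\le C_K\D^{1/2}$. If it vanishes to second order, then
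\begin{equation}\label{quad}
\|f_x\|_1\le C_K\D^{1/2},\qquad |f|\le C|z|^2+C_K|z|^3 .
\end{equation}
Note that $C_K\int(\omega^2+\varrho)|z|^3\le C_Kt^{-1}\D^{1/4}$ is negligible.

We begin with the sound waves.

\begin{lemma}\label{sound}
The function $\|\omega\psi\|^2+\|\omega\tp\|^2$ is negligible.
\end{lemma}

\begin{proof}
The equations for $p$ and $P$ give
\[
\tp_t+\frac{\gamma P}V\psi_x=\frac{(\gamma-1)\kappa}vq_x+r,\qquad |r|\le C_K\big(|z||\psi_x|+|z|/t+u_x^2+J^2+|G|\big).
\]
Let $f=\int_{-\infty}^x\omega^2$ if $V^c$ is nonincreasing, and $f=-\int_x^\infty\omega^2$ otherwise. Then $fV^c_x\le0$, $|f|\le Ct^{-1/2}$ and $|f_t|\le Ct^{-3/2}$. Hence $(fP/V)_x\ge c\omega^2-Ct^{-3/2}$. We use \eqref{psi} and integrate the viscous and conductive terms by parts once. This gives
\[
\Big|\ddt\int f\psi\tp-\frac12\int\omega^2\tp^2-\frac\gamma2\int(fP/V)_x\psi^2\Big|\le C_Kt^{-1/2}\big(\D+\D^{3/4}+t^{-1}\big).
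\]
The term $\D^{3/4}$ comes from $f\tp vJb$ and $|f\psi||z||\psi_x|$. The right side is negligible, and $|\int f\psi\tp|\le C_Kt_0^{-1/2}$.
\end{proof}

The entropy and the magnetic field are both handled by the next lemma. Its main constant does not depend on $K$.

\begin{lemma}\label{scalar}
Let $A$ be $\kappa V^c/(c_pV)$ or $(1-\varepsilon U^2)V^c/V^2$. Suppose that $h,k\in C([t_0,T];H^1)$ satisfy
\begin{equation}\label{heq}
(h+k_x)_t=\big(A(h/V^c)_x+f_1+f_2+\partial_xf_3\big)_x+\omega f_4+g,
\end{equation}
where $\|f_2\|^2+\|f_4\|^2$ is negligible and
\[
\|(h,k)\|\le C_K,\qquad \|(h_x,\omega h,k_x,f_3)\|+\|f_1\|_1\le C_K\D^{1/2},\qquad \|g\|_1\le C_K(\D+t^{-1}).
\]
Then $\iT\!\int(\omega^2+\varrho)h^2\le C\|h(t_0)\|^2+C_Kt_0^{-1/8}$.
\end{lemma}

\begin{proof}
Let $\Mo$ be a standard mollifier in $x$ at the scale $\lambda=t_0^{1/4}$. We use
\begin{gather*}
\|\Mo f\|\le C\lambda^{-1/2}\|f\|_1,\qquad \|\Mo f\|_\infty\le C\lambda^{-1/2}\|f\|,\qquad \|\Mo f_x\|\le C\lambda^{-1}\|f\|,\\
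\|\Mo f-f\|\le C\lambda\|f_x\|,\qquad \|\Mo(af)-a\Mo f\|\le C\lambda\|a_x\|_\infty\|f\| .
\end{gather*}
Write $A(h/V^c)_x=A_1h_x+A_2h$, where $|\partial_xA_1|\le Ct^{-1/2}$ and $|\partial_xA_2|\le C/t$. Then $H=\Mo(h+k_x)$ solves
\[
H_t=\big(A(H/V^c)_x+f\big)_x+\Mo(\omega f_4+g),
\]
where
\[
f=\Mo(f_1+f_2+\partial_xf_3)+[\Mo,A_1]h_x+[\Mo,A_2]h-A(\Mo k_x/V^c)_x .
\]
Thus $\|f\|\le\|f_2\|+C_K(\lambda^{-1/2}+\lambda t^{-1/2})\D^{1/2}+C_K\lambda/t$, and $\|f\|^2$ is negligible.

Take $\Gamma^c$ from Lemma \ref{weight}, with the corresponding $A^c$. Put $\Gamma=\Gamma^cV^r$ and $Z=H/(V^c\Gamma)$. Multiplying by $Z$ gives
\begin{equation}\label{Z}
\frac12\ddt\int V^c\Gamma Z^2+\int A\Gamma Z_x^2+\frac12\int SZ^2=\int\big(Z\Mo(\omega f_4+g)-fZ_x\big),
\end{equation}
where $S=(V^c\Gamma)_t-(A\Gamma_x)_x$. With $v^*=v^m_-+v^m_+$,
\[
S=v^*\omega^2+V^c\Gamma^c\varrho+(V-V^c)(V^c\Gamma^c)_t-\big(A\Gamma_x-v^*A^c\Gamma^c_x\big)_x .
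\]
By Lemma \ref{profile}, the third term is $O(t^{-2})$ and $|A\Gamma_x-v^*A^c\Gamma^c_x|\le C/t$. Hence
\[
\int SZ^2\ge c\int(\omega^2+\varrho)Z^2-C_Kt^{-2}-C_Kt^{-1}\|Z_x\| .
\]
Since $\|Z\|_\infty\le C_K\min\{\lambda^{-1/2},\D^{1/4}\}$, the right side of \eqref{Z} is at most
\[
\big(\|\omega Z\|+C_K\lambda/t\big)\|f_4\|+C_K\big(\lambda^{-1/2}\D+t^{-1}\D^{1/4}\big)+\|f\|\|Z_x\| .
\]
We absorb $\|\omega Z\|$ and $\|Z_x\|$ and integrate. This gives the assertion with $H$ in place of $h$. Finally $\|H(t_0)\|\le\|h(t_0)\|+C_K/\lambda$, and $\int(\omega^2+\varrho)(H-h)^2\le C_K\lambda^2t^{-1}\D$ is negligible.
\end{proof}

\begin{lemma}\label{weighted}
$\displaystyle\iT\!\int\big(\omega^2|z|^2+\varrho(E^2+b^2)\big)\le Ce_0$.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality up to terms that satisfy the conditions on $f_1$ or $f_2$ in Lemma \ref{scalar}.

\emph{The entropy.} Let $\ts=c_v\ln(\theta/\Theta)+R\ln(v/V)=c_p\ln(\theta/\Theta)-R\ln(p/P)$. Then
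\[
\ts_t=\frac\kappa\theta q_x-\frac\zeta{\theta\Theta}(c_p\Theta^c_t+G_1)+\frac{\mu u_x^2/v+vJ^2}\theta-\frac G\Theta .
\]
Lemma \ref{profile}(i)--(iii) gives $\|(V^c/\Theta)_x\|\le Ct^{-1/2}$, so $\|(V^c/\theta)_xq\|_1\le C_K(\D+t^{-1})$. Therefore $h=V^c\ts$ satisfies, up to an admissible term $g$,
\[
h_t=(\kappa V^cq/\theta)_x+V^c_t(\ts-c_p\zeta/\theta).
\]
Here $|\ts-c_p\zeta/\theta|\le C_K(|\tp|+|z|^2)$. By Lemma \ref{sound}, the last term has the form $\omega f_4+g$. Let $A=\kappa V^c/(c_pV)$ and $B=RA/P$. By \eqref{quad} and Lemma \ref{sound},
\[
\frac{\kappa V^cq}\theta=\frac{\kappa V^c}v\Big(\ln\frac\theta\Theta\Big)_x+\frac{\kappa V^c\Theta_x}{R\Theta\theta}\tp\equiv A\ts_x+B\tp_x .
\]
By \eqref{psi},
\[
B\tp_x=-(B\psi)_t+(\mu B\psi_x/v)_x-BvJb+\big(B_t\psi-\mu B_x\psi_x/v+BF_1\big).
\]
The third term is of type $f_1$. The last bracket has norm at most $C_K(t^{-1}+t^{-1/2}\D^{1/2})$, so it is of type $f_2$. Thus \eqref{heq} holds with $k=B\psi$ and $f_3=\mu B\psi_x/v$.

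\emph{The magnetic field.} Let $h=vb$, $k=\varepsilon vE/V$ and $A=(1-\varepsilon U^2)V^c/V^2$. Then $(h+k_x)_t=(J+k_t)_x$. Since $b+\varepsilon uE=(1-\varepsilon u^2)b+\varepsilon uJ$, equation $\eqref{sys}_4$ gives
\[
J+k_t=\frac{((1-\varepsilon u^2)b)_x+\varepsilon(uJ)_x-\phi J}V-\frac{\varepsilon vEV_t}{V^2}\equiv A(h/V^c)_x+(\varepsilon uJ/V)_x .
\]
Here we applied \eqref{quad} to $(1-\varepsilon u^2)b-(1-\varepsilon U^2)h/V$, and used $|U_x|+|V_t|+|(V^c/V)_x|\le C/t$ and $|V_x|\le Ct^{-1/2}$. So \eqref{heq} holds again.

In both cases $\|h(t_0)\|\le C\|z_0\|$. Moreover,
\[
|\phi|+|\zeta|\le C(|\ts|+|\tp|)+C_K|z|^2,\qquad |E|+|b|\le C(|vb|+|J|)+C_K|z|^2 .
\]
The claim follows from Lemmas \ref{sound} and \ref{scalar} and \eqref{negl}.
\end{proof}

Next we give the zero-order estimate. Let $\Phi(s)=s-1-\ln s$ and
\begin{gather*}
\eta=\tfrac12\psi^2+R\Theta\Phi(v/V)+c_v\Theta\Phi(\theta/\Theta),\qquad Q(E,b)=\tfrac12(\varepsilon E^2+b^2)+\varepsilon UEb,\\
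D(t)=\int\Big(\frac{\psi_x^2}{v\theta}+\frac{\zeta_x^2}{v\theta^2}+\frac{vJ^2}\theta\Big).
\end{gather*}
Since $2Q=\varepsilon(E+Ub)^2+(1-\varepsilon U^2)b^2$, the form $Q$ is uniformly positive definite.

\begin{lemma}\label{entropy}
$\displaystyle\sup_{[t_0,T]}\int(\eta+vQ)+\iT D\,dt\le Ce_0$.
\end{lemma}

\begin{proof}
As in \cite{HLM,YZ}, multiply $\phi_t=\psi_x$, \eqref{psi} and \eqref{zeta} by $P\phi/v$, $\psi$ and $\zeta/\theta$. For the field use the Eulerian identities
\begin{equation}\label{poynting}
\tfrac12(\varepsilon E^2+b^2)_t-(Eb)_y=-JE,\qquad (\varepsilon Eb)_t-\tfrac12(\varepsilon E^2+b^2)_y=-Jb,
\end{equation}
the second multiplied by $U$. The sum is
\begin{align*}
&\ddt\int(\eta+vQ)+\int\frac\Theta\theta\Big(\frac{\mu\psi_x^2}v+vJ^2\Big)+\kappa\int\Big(\frac\zeta\theta\Big)_xq+\int PU_x\Big(\gamma\Phi\Big(\frac vV\Big)+\Phi\Big(\frac pP\Big)\Big)\\
&\quad=\int(c_p\Theta^c_t+G+G_1)\Big((\gamma-1)\Phi\Big(\frac vV\Big)-\Phi\Big(\frac\Theta\theta\Big)\Big)\\
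&\qquad+\int\Big(\varepsilon(vU_t-uU_x)Eb-\frac{U_x}2(\varepsilon E^2+b^2)\Big)
+\int\Big(\psi F_1+\frac\zeta\theta\Big(\mu\frac{2\psi_xU_x+U_x^2}v-G\Big)\Big).
\end{align*}
The last integral and the contribution of $G+G_1$ are bounded by $C_K(t^{-1}\D^{1/4}+t^{-1/2}\D^{3/4}+t^{-1}\D^{1/2})$, which is negligible. On the left, $U_x\ge-C\omega^2$ and
\[
\Big(\frac\zeta\theta\Big)_xq=\frac{\Theta\zeta_x-\zeta\Theta_x}{\theta^2}\Big(\frac{\zeta_x}v-\frac{\phi\Theta_x}{vV}\Big)\ge\frac{\Theta\zeta_x^2}{2v\theta^2}-\Theta_x^2(C|z|^2+C_K|z|^3).
\]
By \eqref{quad}, all remaining errors are at most $C\int(\omega^2|z|^2+\varrho(E^2+b^2))$ plus a negligible function. Now apply Lemma \ref{weighted}.
\end{proof}

We turn to pointwise bounds. Let $I$ be any interval of length one, and let $D_I$ be defined as $D$, with $u,\theta$ in place of $\psi,\zeta$ and with the integral taken over $I$. Then $D_I\le2D+C_K/t\le2D+t_0^{-1/2}$. Lemma \ref{entropy} gives
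\begin{equation}\label{local}
\int_I\big(v+\theta+|\ln v|+|\ln\theta|+u^2+v(E^2+b^2)\big)\le C,\qquad \int_s^tD_I\le C+t_0^{-1/2}(t-s).
\end{equation}
By Jensen's inequality, $\ell(t)=\int_Iv$ and $\int_I\theta$ are also bounded below. Put $Y(t)=\int_Iv\theta$. Integrating $u_x$, $(\ln\theta)_x$ and $(\sqrt\theta)_x$, we get on $I$
\begin{equation}\label{osc}
|u|\le C+\int_I|u_x|\le C+(D_IY)^{1/2},\qquad |\ln\theta|\le C+CD_I^{1/2},\qquad \theta\le C+CD_I\max_Iv .
\end{equation}
The following lemma controls the impulse of the Lorentz force.

\begin{lemma}\label{impulse}
For $t_0\le s\le t\le T$,
\[
\int_s^t\!\!\int_I\big(|u_x|+v|Jb|\big)\le C(1+t-s)^{1/2}+Ct_0^{-1/4}(t-s).
\]
\end{lemma}

\begin{proof}
Translate $I$ to $[0,1]$. The total energy $\mathcal E=c_v\theta+\frac12u^2+\frac v2(\varepsilon E^2+b^2)$ satisfies
\[
\mathcal E_t+\mathcal F_x=(\Xi_x/v)_x,\qquad \mathcal F=pu-Eb-\tfrac u2(\varepsilon E^2+b^2),\qquad \Xi=\kappa\theta+\tfrac\mu2u^2 .
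\]
Note that $|v\mathcal F|\le C(1+|u|)\mathcal E$. Define
\[
g=\int_0^xv-\ell x-\beta(t)x(1-x),\qquad \varphi=\int_0^xvg,\qquad \beta=\frac{\ell^2/2-\ell\int_Ixv}{\int_Ix(1-x)v}.
\]
The denominator is bounded below, by Jensen's inequality and \eqref{local}. Both $g$ and $\varphi$ vanish at $x=0,1$, and $|\varphi|+|g|+|g_x-v|\le C$. Moreover,
\[
\varphi=\frac12\Big(\int_0^xv\Big)^2-\ell\int_0^xx'v\,dx'-\beta\int_0^xx'(1-x')v\,dx' .
\]
Thus $\varphi$ is built from integrals of $v$ against fixed polynomials. Using $v_t=u_x$ and integrating by parts, we get $|\varphi_t|\le C\max_I|u|$.

Test the energy equation with $\varphi$. Since $\varphi_x/v=g$,
\[
\ddt\int_I\mathcal E\varphi=\int_I\big(\mathcal E\varphi_t+v\mathcal Fg+\Xi g_x\big)\ge\kappa Y-C-C\max_I|u|\ge\frac\kappa2Y-C-CD_I .
\]
Hence $\int_s^tY\le C(1+t-s)$.

If $D_I\le1$, then $\theta\le C$ on $I$ by \eqref{osc}, so $\int_Iv|Jb|\le CD_I^{1/2}$. If $D_I>1$, then $J=E+ub$ and \eqref{local} give $\int_Iv|Jb|\le C(1+\max_I|u|)$. In both cases
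\[
\int_I\big(|u_x|+v|Jb|\big)\le CD_I^{1/2}(1+Y)^{1/2}.
\]
The Cauchy--Schwarz inequality and \eqref{local} finish the proof.
\end{proof}

\begin{lemma}\label{volume}
On $\mathbb R\times[t_0,T]$ we have $c\le v\le C$ and $\theta\ge c$.
\end{lemma}

\begin{proof}
The stress $\sigma=\mu(\ln v)_t-p$ satisfies $\sigma(x)=\sigma(x')+\int_{x'}^x(u_t+vJb)$. For $x\in I$, average over $x'\in I$ with weight $v(x')/\ell$. Since $\int_Iv\sigma=\mu\ell'-R\int_I\theta$, we obtain
\[
\mu(\ln v)_t=p-a(t)+B_t+r,\qquad a=\frac R\ell\int_I\theta,\qquad B=\mu\ln\ell+\int_I\frac{v(x')}\ell\Big(\int_{x'}^xu\Big)dx' .
\]
Here $c\le a\le C$, $|B|\le C$ and $|r|\le C\int_I(|u_x|+v|Jb|)$. Since $vp=R\theta$, this is a linear equation for $v$, and
\begin{equation}\label{rep}
v(x,t)=\mathcal G(t,t_0)v_0(x)+\frac R\mu\int_{t_0}^t\mathcal G(t,s)\theta(x,s)\,ds,\qquad \mathcal G(t,s)=\exp\frac1\mu\int_s^t(B_t+r-a).
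\end{equation}
For large $t_0$, Lemma \ref{impulse} gives $ce^{-C(t-s)}\le\mathcal G\le Ce^{-c(t-s)}$.

Let $m(t)=\max_{I\times[t_0,t]}v$. By \eqref{osc} and \eqref{rep}, $m(t)\le C+C\int_{t_0}^tDm+Ct_0^{-1/2}m(t)$. Gronwall's inequality gives $v\le C$.

The set $\{t:D(t)>1\}$ has measure at most some $C_1$, and at all other times $\inf_x\theta\ge c$ by \eqref{osc}. So $v\ge c$ follows from the first term of \eqref{rep} if $t\le t_0+2C_1$, and from the second otherwise.

Finally,
\[
c_v\theta_t-\kappa(\theta_x/v)_x\ge-\frac{R^2\theta^2}{4\mu v}\ge-C\theta^2 .
\]
By comparison, $1/\inf\theta(t)\le1/\inf\theta(s)+C(t-s)$ for $s\le t$. We can always choose $s\ge t-2C_1$ with $s=t_0$ or $D(s)\le1$. Hence $\theta\ge c$.
\end{proof}

No upper bound for $\theta$ independent of $K$ is known yet. Put $N=1+\sup_{\mathbb R\times[t_0,T]}\theta$. As in \cite{LL}, we work on the set where $\theta$ is large.

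\begin{lemma}\label{heat}
We have
\[
\iT\|(\psi_x,J)\|^2\le Ce_0,\qquad \iT\|\zeta_x\|^2\le CNe_0,\qquad \iT\!\int\frac{\zeta_x^2}\theta\le CN^{1/2}e_0 .
\]
\end{lemma}

\begin{proof}
Let $D_*=D+\|(\omega+t^{-1})z\|^2$, so that $\iT D_*\le Ce_0$. Let $\theta_*=4\sup\Theta$ and $\Omega(t)=\{\theta>\theta_*\}$. On the larger set $\Omega'=\{\theta>\theta_*/2\}$ we have $\zeta\ge c$ and $\theta\le C\eta$. Hence
\[
\int_{\Omega'}\theta\le Ce_0,\qquad \int_{\Omega'}\big(\theta_x^2/\theta^2+|\bar W_x|^2\big)\le CD_* .
\]
Integrating the derivative of $(\sqrt\theta-\sqrt{\theta_*/2})_+$ gives $\sup_\Omega\theta\le CD_*$. Therefore $\int_\Omega\theta^2\le CD_*$.

Multiply $\eqref{sys}_3$ by $f(\theta)=(1-\theta_*/\theta)_+$. With $\hat f(\theta)=\int_0^\theta f\le\theta\mathbf 1_\Omega$,
\[
\int f\Big(\frac{\mu u_x^2}v+vJ^2\Big)=c_v\ddt\int\hat f(\theta)+\kappa\theta_*\int_\Omega\frac{\theta_x^2}{v\theta^2}+\int fpu_x .
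\]
The last term is at most $\frac\mu2\int fu_x^2/v+C\int_\Omega\theta^2$. So $\iT\!\int f(u_x^2+J^2)\le Ce_0$. This gives the first bound on $\{\theta>2\theta_*\}$, and $D$ gives it on the complement.

Multiplying $\eqref{sys}_3$ by $(\theta-\theta_*)_+$ gives
\[
\iT\!\int_\Omega\theta_x^2\le C\|\zeta(t_0)\|^2+CN\iT\!\int_\Omega(u_x^2+J^2+\theta^2)\le CNe_0 .
\]
This yields the second bound. The third follows from it and Lemma \ref{entropy} by the Cauchy--Schwarz inequality.
\end{proof}

We differentiate the field with respect to $y$, so that no derivative of $v$ appears.

\begin{lemma}\label{field}
$\displaystyle\sup_{[t_0,T]}\|(E,b)\|_{H^1}^2+\iT\|(E_x,b_x)\|^2\le Ce_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{volume}, the $L^2$ and $H^1$ norms in $x$ and in $y$ are equivalent. Put $j=E_y+Ub_y$ and $\mathcal Y=\int(E_y^2+b_y^2)\,dy$. The pair $(E_y,b_y)$ solves the Maxwell equations with current $J_y=j+\psi b_y+u_yb$. The Eulerian derivatives of $U$ are at most $C_K/t$. So \eqref{poynting}, justified by mollification in $y$, gives
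\[
\ddt\int Q(E_y,b_y)\,dy+\int jJ_y\,dy\le C_Kt^{-1}\D .
\]
Substituting $E_y=j-Ub_y$ and using $1-\varepsilon U^2\ge c$, we also have
\[
\ddt\int\varepsilon Eb_y\,dy=\int(b_y^2-\varepsilon E_y^2-Jb_y)\,dy\ge\int\big(cb_y^2-Cj^2-CJ^2\big)dy .
\]
Let $\mathcal H=\int(Q(E_y,b_y)-c_1\varepsilon Eb_y)\,dy$ with $c_1$ small. Then $c\mathcal Y-Ce_0\le\mathcal H\le C(\mathcal Y+e_0)$. Up to a negligible function,
\[
\mathcal H'+c\mathcal Y\le C\big(\|\psi\|_\infty^2\mathcal Y+\|b\|_\infty^2\|\psi_x\|^2+\|J\|^2\big)\le\frac c2\mathcal Y+C\|\psi_x\|^2\mathcal Y+C\|(\psi_x,J)\|^2 .
\]
Here we used $\|\psi\|_\infty^2\le C\|\psi_x\|$ and $\|b\|_\infty^2\le C(1+\mathcal Y)$. Gronwall's inequality and Lemma \ref{heat} give the claim.
\end{proof}

\begin{lemma}\label{gas}
We have $N\le C$ and
\[
\sup_{[t_0,T]}\|(\phi_x,\psi_x,\zeta_x)\|^2+\iT\|(\phi_x,\psi_{xx},\zeta_{xx})\|^2\le Ce_0 .
\]
\end{lemma}

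\begin{proof}
Following Kanel' \cite{Kanel}, let $\chi=(\ln(v/V))_x$. Then
\[
\mu\chi_t=\psi_t+\tp_x+vJb+F-\mu(U_x/V)_x,\qquad |\tp_x+p\chi-R\zeta_x/v|\le C(\omega+t^{-1})|z| .
\]
Multiply the equation by $\chi$ and use
\[
\int\psi_t\chi=\ddt\int\psi\chi+\int\psi_x(u_x/v-U_x/V).
\]
Since $|b|\le C$ and $p\ge c\theta\ge c$, Lemmas \ref{weighted} and \ref{heat} give
\begin{equation}\label{chi}
\sup\|\chi\|^2+\iT\!\int\theta\chi^2\le Ce_0+C\iT\!\int\zeta_x^2/\theta\le CN^{1/2}e_0 .
\end{equation}
In particular $\|\chi f_x\|^2\le CN^{1/2}\|f_x\|\|f_{xx}\|$ for $f=\psi,\zeta$. Also $|v_x|\le C(1+|\chi|)$. Multiplying \eqref{psi} by $-\psi_{xx}$ therefore gives
\begin{equation}\label{psix}
\sup\|\psi_x\|^2+\iT\|\psi_{xx}\|^2\le Ce_0+C\iT\big(N\|\psi_x\|^2+\|\theta\chi\|^2+\|\zeta_x\|^2\big)\le CN^{3/2}e_0 .
\end{equation}
Since $\int\psi_x^4\le C\|\psi_x\|^3\|\psi_{xx}\|$ and $\|J\|_\infty^2\le C(1+\|\psi_x\|)$, it follows that $\iT\!\int(\psi_x^4+J^4)\le CN^{9/4}e_0$.

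Now multiply \eqref{zeta} by $-\zeta_{xx}$. The squared $L^2$ norms of $(\phi\Theta_x/(vV))_x$, $\tp U_x$, $U_x^2$ and $G$ are negligible. Hence
\begin{equation}\label{zetax}
\sup\|\zeta_x\|^2+\iT\|\zeta_{xx}\|^2\le Ce_0+C\iT\Big(N\|\zeta_x\|^2+N^2\|\psi_x\|^2+\int(\psi_x^4+J^4)\Big)\le CN^{9/4}e_0 .
\end{equation}
Apply $\|f\|_\infty^3\le C\|f\|_1\|f_x\|^2$ to $f=(\theta-\theta_*)_+$, for which $\|f\|_1\le C$. We get $N^3\le CN^{9/4}$, so $N\le C$. Insert this in \eqref{chi}--\eqref{zetax} and use $\phi_x=v\chi+\phi V_x/V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Lemmas \ref{volume} and \ref{gas} give the pointwise bounds, so $\eta+vQ\ge c|z|^2$. The integral estimate is then the sum of Lemmas \ref{weighted}, \ref{entropy} and \ref{heat}--\ref{gas}.
\end{proof}

\section{Proof of Theorem \ref{thm2} (Instability)}\label{sec4}

Let $c_*=\varepsilon^{-1/2}$. Since $u_-\le u_+$, either $u_+\ge c_*$ or $u_-\le-c_*$. By the symmetry $(x,u,b)\mapsto(-x,-u,-b)$ we may assume $u_+\ge c_*$. Call an initial datum \emph{$\Lambda$-bounded} if its solution is global and satisfies $|W|+v^{-1}+\theta^{-1}\le\Lambda$ everywhere. We first perturb the constant state $W_+$.

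\begin{lemma}\label{pulse}
For every $\Lambda$ there are $z_0\in C_c^\infty$, arbitrarily small in $(H^2)^3\times(H^1)^2$, such that $W_++z_0$ is not $\Lambda$-bounded.
\end{lemma}

\begin{proof}
In this proof $z=W-W_+$, the initial time is $0$, and $y=v_+x$ at that time. In Eulerian coordinates, $w_1=b+\sqrt\varepsilon E$ and $w_2=b-\sqrt\varepsilon E$ satisfy
\begin{equation}\label{rays}
(\partial_t-c_*\partial_y)w_1=-a_1w_1-a_2w_2,\qquad (\partial_t+c_*\partial_y)w_2=a_1w_1+a_2w_2,
\end{equation}
where $a_1=c_*(u+c_*)/2$ and $a_2=c_*(u-c_*)/2$.

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. We choose small $\nu,\vartheta>0$ and then a large $L$, and put
\[
a=\nu L^{-1/2},\qquad g=\tfrac12c_*(u_+-c_*+a),\qquad T=\vartheta L,\qquad n=e^{5gT/3},\qquad h=\nu n^{-1/2}.
\]
Since $\ln n\ge c\nu\vartheta\sqrt L$, the number $n$ grows faster than any power of $L$. Take the initial values
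\[
\phi=\zeta=w_1=0,\qquad \psi=\psi_0=a\chi(x/L),\qquad w_2=h\chi(ny).
\]
Their norm in $(H^2)^3\times(H^1)^2$ is at most $C\nu$. Suppose this datum is $\Lambda$-bounded. Constants below may depend on $\Lambda$, but not on $\nu,\vartheta,L$.

\emph{Step 1: the velocity hardly changes.} We claim that
\begin{equation}\label{frozen}
\|\psi(t)-\psi_0\|_\infty\le a/10\qquad(0\le t\le T).
\end{equation}
As long as this holds, $a_1\ge0$ and $a_2\le1.1g$. By \eqref{rays}, $m(t)=\int(|w_1|+|w_2|)\,dy$ then satisfies $m'\le2.2gm$. Thus
\begin{equation}\label{mass}
m(t)\le Chn^{-1}e^{2.2gt}\le Cn^{-0.18}.
\end{equation}
So $\|vJb\|^2+\|vJ^2\|^2\le Cm\le L^{-4}$ for large $L$. The relative entropy of the gas satisfies $\ddt\int\eta\le CL^{-2}(\int\eta)^{1/2}$. Hence $\hat z=(\phi,\psi,\zeta)$ obeys $\|\hat z\|\le C\nu$.

Write the gas equations as
\[
\psi_t+\frac{R\zeta_x-p_+\phi_x}{v_+}-\frac\mu v\psi_{xx}=r_1,\qquad c_v\zeta_t+p_+\psi_x-\frac\kappa v\zeta_{xx}=r_2,
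\]
where $p_+=R\theta_+/v_+$ and $|r_i|\le C|\hat z_x|(|\hat z|+|\psi_x|+|\zeta_x|)+v|Jb|+vJ^2$. Multiply them by $-\psi_{xx}$ and $-\zeta_{xx}/\theta_+$. The linear first order terms cancel in the derivative of
\[
\mathcal Y=\int\Big(\frac{p_+}{v_+}\phi_x^2+\psi_x^2+\frac{c_v}{\theta_+}\zeta_x^2\Big).
\]
Since $\|\hat z\|_\infty^2\le C\nu\mathcal Y^{1/2}$, we obtain
\[
\mathcal Y'+c\|(\psi_{xx},\zeta_{xx})\|^2\le C\big(\nu\mathcal Y^{3/2}+\mathcal Y^3+L^{-4}\big),\qquad \mathcal Y(0)\le C\nu^2L^{-2}.
\]
For small $\nu$, large $L$ and $t\le L$ this gives $\mathcal Y(t)+\int_0^t\|\psi_{xx}\|^2\le C\nu^2L^{-2}$. Also $\|\psi_t\|\le C(\mathcal Y^{1/2}+\|\psi_{xx}\|+L^{-2})$. Hence $\|\psi(t)-\psi_0\|\le C\nu\vartheta$ for $t\le T$ and large $L$. By interpolation, $\|\psi(t)-\psi_0\|_\infty\le C\vartheta^{1/2}a$. For small $\vartheta$ this improves \eqref{frozen}, which therefore holds on $[0,T]$.

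\emph{Step 2: the pulse grows.} Since $a_1\ge0$, the first equation of \eqref{rays} gives
\[
|w_1(y,t)|\le C\int_0^t|w_2(y+c_*(t-s),s)|\,ds .
\]
Express $w_2$ by integrating the second equation along its characteristics, which are transversal to this line. Fubini's theorem and \eqref{mass} give
\[
|w_1(y,t)|\le Cm(0)+C\int_0^tm\le CLhn^{-1}e^{2.2gt}.
\]
The ray $y=c_*t$ has bounded speed $(c_*-u)/v$ in the mass coordinate. For small $\vartheta$ it stays in $|x|\le L$ up to time $T$. By \eqref{frozen}, $a_2\ge0.9g$ on it. Put $\mathcal A(t)=\int_0^ta_2(c_*s,s)\,ds\ge0.9gt$. Then
\[
w_2(c_*T,T)=e^{\mathcal A(T)}\Big(h+\int_0^Te^{-\mathcal A(t)}(a_1w_1)(c_*t,t)\,dt\Big).
\]
The integral is at most $CL^2hn^{-1}e^{1.3gT}=CL^2hn^{-0.22}\le h/2$ in absolute value. Hence
\[
w_2(c_*T,T)\ge\tfrac12he^{0.9gT}=\tfrac12\nu n^{0.04}.
\]
This tends to infinity with $L$, contradicting $\Lambda$-boundedness.
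\end{proof}

\begin{lemma}\label{compact}
Let $W_0^k$ be $\Lambda$-bounded data with $W_0^k-\bar W(\cdot,t_0)$ bounded in $H^1$. Let $x_k=0$ for all $k$, or $x_k=k$. If $W_0^k(\cdot+x_k)\to W_0$ locally uniformly, then $W_0$ is $\Lambda$-bounded.
\end{lemma}

\begin{proof}
Fix $T$. Measure the perturbation $z$ from a fixed smooth state with positive volume and temperature and zero field, equal to $W_\pm$ for $\pm x\ge1$. Constants may depend on $\Lambda$ and $T$, but not on $k$. The multipliers of Lemma \ref{entropy}, without the term $\varepsilon UEb$, give
\[
\ddt\int\Big(\eta+\frac v2(\varepsilon E^2+b^2)\Big)+c\|(u_x,\theta_x)\|^2\le C(1+\|z\|^2).
\]
So $\|z\|$ and $\iT\|(u_x,\theta_x)\|^2$ are bounded. Next,
\begin{gather*}
\ddt\int(\varepsilon E_y^2+b_y^2)\,dy\le C\|(E_x,b_x,u_x)\|^2,\\
\big(\mu(\ln v)_x-\psi\big)_t=-p(\ln v)_x+R\theta_x/v+vJb .
\end{gather*}
By Gronwall's inequality, $\|(E_x,b_x,v_x)\|$ is bounded. Multiplying $\eqref{sys}_2$ by $-u_{xx}$ and then $\eqref{sys}_3$ by $-\theta_{xx}$, as in Lemma \ref{gas}, bounds $\|(u_x,\theta_x)\|$ and $\iT\|(u_{xx},\theta_{xx})\|^2$. The equations then bound $W_t$ in $L^2(t_0,T;L^2)$.

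A subsequence of $W^k(\cdot+x_k,\cdot)$ therefore converges locally uniformly on $\mathbb R\times[t_0,\infty)$, with $u_x$ and $\theta_x$ converging in $L^2_{\rm loc}$. The limit solves \eqref{sys} with datum $W_0$ and inherits all these bounds. By the uniqueness statement of Section \ref{sec2}, it is the solution with that datum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\Lambda\in\mathbb N$ let $\mathcal B_\Lambda$ be the set of $z_0\in\mathcal O$ for which $\bar W(\cdot,t_0)+z_0$ is $\Lambda$-bounded. By Lemma \ref{compact} with $x_k=0$, it is closed in either topology.

Suppose it has an interior point $z_0^*$. Take $z_0$ from Lemma \ref{pulse}, so small that $z_0^*+z_0(\cdot-k)\in\mathcal B_\Lambda$ for all $k$. Translated back by $k$, the corresponding data converge locally uniformly to $W_++z_0$. By Lemma \ref{compact} this datum is $\Lambda$-bounded, which contradicts Lemma \ref{pulse}.

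So each $\mathcal B_\Lambda$ is nowhere dense, and their union is meagre. Finally, a global solution satisfying \eqref{conv} satisfies \eqref{bdd}, by Lemma \ref{profile}(i).
\end{proof}

\end{document}
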